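\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
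\numberwithin{equation}{section}

\begin{document}

\title{The measures for which $\alpha$-numbers characterize $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$ we determine all Radon measures $\sigma$ on $\R^n$ such that
\[
\|f\|_{L^p(\sigma)}\sim\bigg\|\bigg(\int_0^\infty\alpha_{f\sigma}(x,r)^2\,\frac{dr}{r}\bigg)^{1/2}\bigg\|_{L^p(\sigma)}
\quad\text{for all } f\in L^p(\sigma).
\]
They include the uniformly rectifiable measures, which answers a question of Azzam and D\k{a}browski. The bound for $f$ requires no rectifiability, and we find its optimal dependence on the growth constant of $\sigma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $1\le d<n$. A measure on $\R^n$ is \emph{flat} if it has the form $c\Hd|_L$, with $c\in\R$ and $L$ an affine $d$-plane. A rectifiable measure looks flat at small scales around almost every point, and the $\alpha$-numbers of Tolsa \cite{Tol09} record the error in this approximation. For signed measures $\mu,\nu$ and a ball $B=B(x,r)$, put
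\[
F_B(\mu,\nu)=\sup_{\varphi\in\Lip_1(B)}\Big|\int\varphi\,d\mu-\int\varphi\,d\nu\Big|,
\qquad
\alpha_\mu(B)=\alpha_\mu(x,r)=\inf_{c,L}\frac{F_B(\mu,c\Hd|_L)}{r^{d+1}},
\]
where $\Lip_1(B)$ consists of the $1$-Lipschitz functions vanishing outside $B$. The associated square function is
\[
S\mu(x)=\bigg(\int_0^\infty\alpha_\mu(x,r)^2\,\frac{dr}{r}\bigg)^{1/2}.
\]

A measure $\sigma$ whose support has positive diameter is \emph{Ahlfors regular} if $\sigma(B)\sim r_B^d$ for the balls $B$ centered on $\supp\sigma$ with $r_B<\diam(\supp\sigma)$. It is \emph{uniformly rectifiable} (UR) if, in addition, a fixed proportion of the mass of each such ball lies on the image of a $d$-dimensional ball of radius $r_B$ under a map with uniformly bounded Lipschitz constant.

\begin{theorem}[{\cite[Theorem 1.2]{Tol09}}]\label{t:tolsa}
Let $\sigma$ be Ahlfors regular. Then $\sigma$ is UR exactly when
$\int_B\int_0^{r_B}\alpha_\sigma(x,r)^2\frac{dr}{r}\,d\sigma(x)\lesssim\sigma(B)$
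for the balls $B$ centered on $\supp\sigma$ with $r_B<\diam(\supp\sigma)$.
\end{theorem}

Azzam and D\k{a}browski \cite{AD23} turned this into a description of $L^p$ norms. They proved that if $\sigma$ is UR, $1<p<\infty$ and $f\in L^p(\sigma)$, then
\begin{equation}\label{e:AD}
\|f\|_{L^p(\sigma)}\sim\bigg\|\bigg(\int_0^\infty\big(\alpha_{f\sigma}(x,r)+|f|_{x,r}\,\alpha_\sigma(x,r)\big)^2\,\frac{dr}{r}\bigg)^{1/2}\bigg\|_{L^p(\sigma)},
\end{equation}
where $|f|_{x,r}$ is the mean of $|f|$ on $B(x,r)$. They asked whether the term $|f|_{x,r}\alpha_\sigma(x,r)$ can be deleted. We show that it can, and we identify every measure for which the resulting equivalence holds. Write $\theta^*_\mu(x)=\limsup_{r\to0}r^{-d}|\mu|(B(x,r))$.

\begin{maintheorem}
Let $\sigma$ be a Radon measure on $\R^n$ and let $1<p<\infty$. Then
\begin{equation}\label{e:main}
\|f\|_{L^p(\sigma)}\sim\|S(f\sigma)\|_{L^p(\sigma)}\quad\text{for all } f\in L^p(\sigma)
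\end{equation}
if and only if there are constants $A,\theta_0,A'\in(0,\infty)$ such that
\begin{align}
&\sigma(B)\le A r_B^d&&\text{for all balls }B,\tag{G}\label{G}\\
&\theta^*_\sigma(x)\ge\theta_0&&\text{for $\sigma$-a.e. }x,\tag{D}\label{D}\\
&\int_B\int_0^{r_B}\alpha_\sigma(x,r)^2\,\frac{dr}{r}\,d\sigma(x)\le A'\sigma(2B)&&\text{for all balls }B.\tag{C}\label{C}
\end{align}
\end{maintheorem}

Most of the work goes into the following estimate, in which \eqref{C} plays no role.

\begin{theorem}\label{t:lower}
Let $1<p<\infty$ and let $\sigma$ satisfy \eqref{G} and \eqref{D}. Then for all $f\in L^p(\sigma)$,
\begin{equation}\label{e:lower}
\theta_0\|f\|_{L^p(\sigma)}\le C(n,p)\,(A/\theta_0)^{1-1/p}\,\|S(f\sigma)\|_{L^p(\sigma)}.
\end{equation}
If $f$ is also nonnegative and integrable, then both the hypothesis \eqref{G} and the factor $(A/\theta_0)^{1-1/p}$ may be omitted.
\end{theorem}

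\begin{cor}\label{c:UR}
Let $\sigma$ be Ahlfors regular and $1<p<\infty$. Then $\|f\|_{L^p(\sigma)}\lesssim_\sigma\|S(f\sigma)\|_{L^p(\sigma)}$ for all $f\in L^p(\sigma)$, and \eqref{e:main} holds if and only if $\sigma$ is UR.
\end{cor}

Conditions \eqref{G} and \eqref{D} pass to restrictions of $\sigma$ to Borel sets. In \eqref{e:lower} it is therefore enough to integrate the square function over $\{f\ne0\}$.

\subsection*{Sharpness of the result}
The equivalence \eqref{e:main} fails for $p=1$ and $p=\infty$ already on a plane: the square function of the indicator of a disc is neither integrable nor bounded.

The factor $(A/\theta_0)^{1-1/p}$ in \eqref{e:lower} has the optimal order for all $n$, $d$ and $p$ (Proposition \ref{p:example}). In particular, functions that change sign behave differently from nonnegative ones. The reason is that a positive plane can be screened by many faint negative layers placed at different distances from it. As one zooms in, the layers leave the picture one at a time, and the apparent density climbs from $0$ to $1$ at almost no cost in the square function. Controlling this effect is the main difficulty of the proof.

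\subsection*{Related work}
It is shown in \cite{AD23} that the second term of \eqref{e:AD} is redundant for Ahlfors regular measures on a plane, and an argument is sketched there for UR measures with small Carleson constant. The bound for $f$ in that paper rests on a Littlewood--Paley decomposition adapted to $\sigma$, which is how $\alpha_\sigma$ enters. Our test functions are built from $f\sigma$ alone.

Stopping when the density or the approximating plane has changed too much is a device of David and Semmes \cite{DS91} and L\'eger \cite{Leg99}. Tolsa \cite{Tol17} and Azzam, Tolsa and Toro \cite{ATT20} control the growth of the density of a positive measure by an $L^2$ estimate on an approximating surface. Section \ref{s:chains} is a version of that idea for signed measures, modelled on upcrossing estimates for martingales. The good-lambda method is due to Burkholder and Gundy; see \cite{Bur73}.

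Our upper bound for $S(f\sigma)$ starts from the martingale estimate of \cite[Lemma 3.2]{AD23}, which goes back to \cite{Tol09}. It is a $T1$ type theorem. For linear square functions and non-doubling measures, compare \cite{MM14,JNT18}.

\subsection*{Organization of the article}
Section \ref{s:prelim} fixes notation and explains how the results fit together. Section \ref{s:upper} treats the upper bound for $S(f\sigma)$. In Section \ref{s:lower} we deduce Theorem \ref{t:lower} from two lemmas about arbitrary signed measures. They are proved in Section \ref{s:lemmas}, using a packing estimate from Section \ref{s:chains}. Section \ref{s:sharp} contains the necessity of \eqref{D} and the example.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Implicit constants depend only on $n$ and $p$, unless a subscript indicates otherwise. Functions are real-valued, balls are open, and $\Hd$ agrees with Lebesgue measure on $d$-planes. We write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$ and $\avg{f}_Q$ for the $\sigma$-mean of $f$ on $Q$, taken to be $0$ if $\sigma(Q)=0$.

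A signed measure is a difference $\mu=\mu^+-\mu^-$ of mutually singular Radon measures. By the differentiation theorem \cite[Corollary 2.14]{Mat95}, $\mu(B(x,r))/|\mu|(B(x,r))\to\pm1$ as $r\to0$ for $\mu^\pm$-a.e.\ $x$. By the same theorem, \eqref{D} implies $\theta^*_{f\sigma}\ge\theta_0|f|$ $\sigma$-a.e.

\subsection{Adjacent systems of cubes}
For $\omega\in\{0,\frac13,\frac23\}^n$ let $\D^\omega_k$ consist of the cubes
\[
n^{-1/2}2^{-k}\big([0,1)^n+j+(-1)^k\omega\big),\qquad j\in\Z^n.
\]
Each $\D^\omega=\bigcup_k\D_k^\omega$ is a nested dyadic system. A cube $Q\in\D^\omega_k$ has center $z_Q$, parent $\widehat Q$, and \emph{diameter} $\ell(Q)=2^{-k}$. We will use the one-third trick: given $x$ and $k$, there is $\omega$ such that $x$ lies in the closed middle third of a cube of $\D_k^\omega$.

For a fixed system, let $\E_kf=\sum_{Q\in\D_k^\omega}\avg f_Q\one_Q$, $\Delta_k=\E_{k+1}-\E_k$ and $f^*=\sup_k|\E_kf|$. For every Radon measure $\sigma$ and $1<p<\infty$ we have the inequalities of Doob, Burkholder and Stein (see \cite{Bur73} and \cite[Chapter IV]{Ste70}):
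\begin{equation}\label{e:mart}
\|f^*\|_p+\Big\|\Big(\sum_k|\Delta_kf|^2\Big)^{\frac12}\Big\|_p\lesssim\|f\|_p,
\qquad
\Big\|\Big(\sum_k|\E_kg_k|^2\Big)^{\frac12}\Big\|_p\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{\frac12}\Big\|_p.
\end{equation}

\subsection{\texorpdfstring{$\alpha$}{alpha}-numbers}
Directly from the definition,
\begin{equation}\label{e:mono}
\alpha_\mu(B)\le r_B^{-d}|\mu|(B),\qquad \alpha_\mu(B)\le(r_{B'}/r_B)^{d+1}\alpha_\mu(B')\quad\text{if }B\subset B'.
\end{equation}

The Main Theorem is the combination of three statements. The upper bound for $S(f\sigma)$ is equivalent to \eqref{G} and \eqref{C} (Proposition \ref{p:upper}). Conditions \eqref{G} and \eqref{D} give the lower bound (Theorem \ref{t:lower}). The two bounds together imply \eqref{D} (Proposition \ref{p:D}).

\begin{proof}[Proof of Corollary \ref{c:UR} using these results]
An Ahlfors regular measure satisfies \eqref{G} and \eqref{D}, so we only need to see that \eqref{C} is equivalent to the condition in Theorem \ref{t:tolsa}. It implies that condition because $\sigma$ is doubling.

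Conversely, let $B$ contain a point $x\in\supp\sigma$ and put $\varrho=\diam(\supp\sigma)$. Then $\sigma(2B)\gtrsim_\sigma\min(r_B,\varrho)^d$. If $2r_B<\varrho$, apply Tolsa's condition to $B(x,2r_B)$. Otherwise, apply it to boundedly many balls of radius $\varrho/2$ covering $\supp\sigma$, and use $\alpha_\sigma(y,r)\le r^{-d}\sigma(\R^n)$ for $r>\varrho/2$.
\end{proof}

\section{\texorpdfstring{$\|S(f\sigma)\|_p\lesssim\|f\|_p$}{The upper bound}}\label{s:upper}

\begin{prop}\label{p:upper}
Let $\sigma$ be a Radon measure and $1<p<\infty$. Then $\|S(f\sigma)\|_p\lesssim_\sigma\|f\|_p$ for all $f\in L^p(\sigma)$ if and only if \eqref{G} and \eqref{C} hold.
\end{prop}

We will pass through the following consequence of \eqref{C}:
\begin{equation}\label{e:C1}
\int_B\bigg(\int_0^{r_B}\alpha_\sigma(x,r)^2\,\frac{dr}{r}\bigg)^{1/2}d\sigma(x)\lesssim_\sigma\sigma(2B)\quad\text{for all balls }B.
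\end{equation}

\subsection{A pointwise estimate}
Let $m_1$ be the least integer with $2^{m_1}\ge400\sqrt n$. For $P\in\D^\omega$ denote by $P^*$ its ancestor $m_1$ generations above, and set
\[
\I^\omega=\{P\in\D^\omega: B(z_P,100\ell(P))\subset P^*\},\qquad B'_P=B(z_P,2\ell(P)),\qquad\alpha_P=\alpha_\sigma(B_P').
\]
By the one-third trick, for all $x$ and $r$ there are $\omega$ and $P\in\I^\omega$ with $x\in P$ and $\ell(P)/2<r\le\ell(P)$. Then $\alpha_{f\sigma}(x,r)\lesssim\alpha_{f\sigma}(B_P')$, and so
\begin{equation}\label{e:discr}
S(f\sigma)^2\lesssim\sum_\omega\sum_{P\in\I^\omega}\alpha_{f\sigma}(B'_P)^2\one_P.
\end{equation}
Fix $\omega$ and write $\I=\I^\omega$. Put
\[
G_kf=\sum_{j\ge0}2^{-j}\,\E_k|\Delta_{k+j}f|,\qquad Gf=\Big(\sum_k(G_kf)^2\Big)^{1/2}.
\]
Minkowski's inequality and \eqref{e:mart} give $\|Gf\|_p\lesssim\|f\|_p$.

\begin{lemma}\label{l:point}
If $x\in P\in\I$ and $P^*\in\D_k^\omega$, then
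\[
\alpha_{f\sigma}(B'_P)\lesssim|\avg f_{P^*}|\,\alpha_P+\frac{\sigma(P^*)}{\ell(P^*)^d}\,G_kf(x).
\]
\end{lemma}

\begin{proof}
Let $\varphi\in\Lip_1(B_P')$. On each cube of $\D^\omega_{k+j}$ the function $\Delta_{k+j}f$ has mean zero and $\varphi$ oscillates by at most $2^{-k-j}$. Hence
\[
\Big|\int\varphi\,(f-\avg f_{P^*})\,d\sigma\Big|\le\sum_{j\ge0}2^{-k-j}\int_{P^*}|\Delta_{k+j}f|\,d\sigma=\ell(P^*)\sigma(P^*)G_kf(x).
\]
It remains to note that the $\alpha$-number of $\avg f_{P^*}\sigma$ on $B'_P$ is $|\avg f_{P^*}|\alpha_P$.
\end{proof}

\subsection{Sufficiency}
Assume \eqref{G} and \eqref{e:C1}. By \eqref{e:discr} and Lemma \ref{l:point}, it suffices to bound
\[
\Pi f=\Big(\sum_{P\in\I}\avg f_{P^*}^2\alpha_P^2\one_P\Big)^{1/2}
\]
in $L^p(\sigma)$. For $Q\in\D^\omega$ put $h_Q=\big(\sum_{P\in\I,\,P\subset Q}\alpha_P^2\one_P\big)^{1/2}$. We claim that
\begin{equation}\label{e:JN}
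\int h_Q^q\,d\sigma\lesssim_{\sigma,q}\sigma(Q)\qquad\text{for }1\le q<\infty.
\end{equation}

Let $\delta(x)=\dist(x,\partial Q)$. The cubes $P\subset Q$ with $P^*\not\subset Q$ occupy $m_1$ generations, and $\alpha_P\le A$. The other cubes in the sum satisfy $\delta\ge99\ell(P)$ on $P$. Using \eqref{e:mono} with $3\ell(P)\le r\le6\ell(P)$, we get
\[
h_Q(x)\lesssim A+\bigg(\int_0^{\delta(x)/10}\alpha_\sigma(x,r)^2\,\frac{dr}{r}\bigg)^{1/2},\qquad x\in Q.
\]
Cover the interior of $Q$ by Whitney balls $B(x_i,\delta(x_i)/4)$ whose doubles have bounded overlap, and apply \eqref{e:C1} to each. This gives $\int h_Q\,d\sigma\le\frac12C_*\sigma(Q)$ for some $C_*=C_*(\sigma)$.

Now argue as in the John--Nirenberg lemma. The maximal cubes $Q'\subset Q$ with $\sum_{P\in\I,\,Q'\subset P\subset Q}\alpha_P^2>C_*^2$ have total measure at most $\sigma(Q)/2$, and $h_Q\le C_*+\sum_{Q'}h_{Q'}$. Iterating, $\sigma(\{h_Q>jC_*\})\le2^{-j}\sigma(Q)$, which proves \eqref{e:JN}.

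By monotone convergence we may keep only finitely many cubes in $\Pi f$. For $i\in\Z$, consider those with $2^i<|\avg f_{P^*}|\le2^{i+1}$, and let $H_i$ be the sum of $h_Q$ over the maximal ones. These maximal cubes are disjoint and lie in $\{f^*>2^i\}$, and $\Pi f\le\sum_i2^{i+1}H_i$. If $f^*(x)\le\lambda$, and $H_i(x)\le(\lambda/2^i)^{1/2}$ whenever $2^i<\lambda$, then $\Pi f(x)\le7\lambda$. So \eqref{e:JN} with $q=4p$ gives
\[
\sigma(\{\Pi f>7\lambda\})\lesssim_\sigma\sigma(\{f^*>\lambda\})+\sum_{2^i<\lambda}(2^i/\lambda)^{2p}\sigma(\{f^*>2^i\}).
\]
Integrating against $\lambda^{p-1}d\lambda$ yields $\|\Pi f\|_p\lesssim_\sigma\|f^*\|_p\lesssim\|f\|_p$.

\subsection{Necessity}
Assume the upper bound for one $p$, and let $B=B(x_0,r)$. Put
\[
\varphi_1(y)=(2r-|y-x_0|)_+,\qquad\varphi_2(y)=\big(r-\big||y-x_0|-4r\big|\big)_+ .
\]
Every $d$-plane $L$ satisfies $\int_L\varphi_1\,d\Hd\lesssim\int_L\varphi_2\,d\Hd$, while $\varphi_1\ge r$ and $\varphi_2=0$ on $B$. Hence, with $F=F_{5B}(\one_B\sigma,c\Hd|_L)$,
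\[
r\sigma(B)\le F+|c|\int_L\varphi_1\,d\Hd\lesssim F+|c|\int_L\varphi_2\,d\Hd\le2F.
\]
It follows that $S(\one_B\sigma)\gtrsim r^{-d}\sigma(B)$ on $B$, and testing with $f=\one_B$ gives \eqref{G}.

For $x\in B$ and $\rho<r$ we have $\alpha_\sigma(x,\rho)=\alpha_{\one_{2B}\sigma}(x,\rho)$. Testing with $f=\one_{2B}$ and using H\"older's inequality gives \eqref{e:C1}. By the previous subsection the upper bound then holds for $p=2$, and the same test gives \eqref{C}. This proves Proposition \ref{p:upper}.

\section{\texorpdfstring{$\|f\|_p\lesssim\|S(f\sigma)\|_p$}{The lower bound}}\label{s:lower}

For a signed measure $\mu$ and $t>0$ set
\begin{gather*}
\mm(B)=\min\big(\mu^+(B),\mu^-(B)\big),\qquad \cM\mu(x)=\sup_{r>0}r^{-d}|\mu|(B(x,r)),\\
\Phi_t(u)=(t+u)\log(e+u/t).
\end{gather*}
Let $M_0=100d$, and let $M=2^m$ be the least power of $2$ with $M\ge10^3M_0$.

The next two lemmas hold for every signed measure $\mu$, and the constants $C$, $K>1$ and $\ve_0>0$ in them depend only on $n$. The first says that if the density of $\mu$ is much larger than its square function, then one sign prevails.

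\begin{lemma}\label{l:sign}
For every ball $B$, every $t>0$ and every integer $N\ge1$,
\[
\mm(B)\le|\mu|\big(\{x\in2B:\theta_\mu^*(x)\le C16^N\Phi_t(S\mu(x))\}\big)+\frac CN|\mu|(3MB).
\]
\end{lemma}

The second says that if one sign prevails and the square function is small, then the density can seldom grow.

\begin{lemma}\label{l:local}
Let $B=B(x_0,r)$ and $\lambda>0$, and suppose that $|\mu|(B(x_0,\rho))\le\lambda\rho^d$ for all $\rho\ge r$. Then for $0<\ve\le\ve_0$,
\[
|\mu|\big(\{x\in B:\cM\mu(x)>K\lambda,\ S\mu(x)\le\ve\lambda\}\big)\lesssim\ve^2\lambda r^d+\mm(3MB).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Dividing $\sigma\neq0$ by $\theta_0$, we may assume $\theta_0=1\le A$. Let $\mu=f\sigma$, so that $|f|\le\theta^*_\mu\le\cM\mu$ $\sigma$-a.e. Put $\Omega_\lambda=\{\cM\mu>\lambda\}$.

Since $|\mu|(B)\le\|f\|_p(Ar_B^d)^{1-1/p}$, the radii $r$ with $|\mu|(B(x,r))>\lambda r^d$ are bounded uniformly in $x$. For each $x\in\Omega_\lambda$ pick such a radius that exceeds half of their supremum. The $5r$-covering lemma gives disjoint balls $B_i=B(x_i,r_i)$ with $\Omega_\lambda\subset\bigcup_i5B_i$ and
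\begin{equation}\label{e:Bi}
|\mu|(B_i)>\lambda r_i^d,\qquad|\mu|(B(x_i,\rho))\le\lambda\rho^d\quad\text{for }\rho\ge2r_i.
\end{equation}
As $B_i\subset\Omega_{2^{-d}\lambda}$, we have $\lambda\sum_ir_i^d\le|\mu|(\Omega_{2^{-d}\lambda})$. By \eqref{G}, the set $\{|f|\le\lambda/(2A)\}$ contributes at most $\lambda r_i^d/2$ to $|\mu|(B_i)$. Hence
\begin{equation}\label{e:apriori}
|\mu|(\Omega_\lambda)\lesssim\lambda\sum_ir_i^d\lesssim|\mu|(\{|f|>\lambda/(2A)\}),
\quad\text{and so}\quad\int_0^\infty\lambda^{p-2}|\mu|(\Omega_\lambda)\,d\lambda<\infty.
\end{equation}

Let $B_i^*=45M^2B_i$ and
\[
t=t(\lambda)=\frac{\lambda}{N16^NA},\qquad\nu=\one_{\{S\mu>t\}}\Phi_t(S\mu)\,\sigma.
\]
Apply Lemma \ref{l:sign} to $15MB_i$. On the set appearing there, $|f|\le C16^N\Phi_t(S\mu)$ $\sigma$-a.e. Since $\Phi_t\le3t$ on $[0,t]$, conditions \eqref{G} and \eqref{e:Bi} give
\[
\mm(15MB_i)\lesssim16^N\int_{B_i^*}\Phi_t(S\mu)\,d\sigma+\frac{\lambda r_i^d}{N}\lesssim16^N\nu(B_i^*)+\frac{\lambda r_i^d}{N}.
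\]
Call $i$ bad if $N16^N\nu(B_i^*)>\lambda r_i^d$. By \eqref{e:Bi} and the $5r$-covering lemma, the union of the bad balls $B_i^*$ has $|\mu|$-measure $\lesssim N16^N\nu(\R^n)$. For the other indices $\mm(15MB_i)\lesssim\lambda r_i^d/N$, and we apply Lemma \ref{l:local} to $5B_i$. Summing, we obtain
\begin{multline}\label{e:goodlambda}
|\mu|(\Omega_{K\lambda})\le C(\ve^2+N^{-1})\,|\mu|(\Omega_{2^{-d}\lambda})+|\mu|(\{S\mu>\ve\lambda\})\\
+CN16^N\int_{\{S\mu>t\}}\Phi_t(S\mu)\,d\sigma .
\end{multline}

Choose $\ve$ and $N$, depending on $n$ and $p$, so that $C(\ve^2+N^{-1})(2^dK)^{p-1}\le\frac12$. Integrate \eqref{e:goodlambda} against $\lambda^{p-2}d\lambda$ over $(0,\Lambda)$, absorb the first term on the right using \eqref{e:apriori}, and let $\Lambda\to\infty$. Since $\int_0^ut^{p-2}\Phi_t(u)\,dt=C(p)u^p$, the result is
\begin{equation}\label{e:final}
\|f\|_p^p\le\int(\cM\mu)^{p-1}\,d|\mu|\lesssim\int(S\mu)^{p-1}|f|\,d\sigma+A^{p-1}\|S\mu\|_p^p .
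\end{equation}
The integral on the right is at most $\|S\mu\|_p^{p-1}\|f\|_p$, and \eqref{e:lower} follows.

If $f\ge0$ is integrable, then $\mm\equiv0$, so Lemma \ref{l:sign} is not needed and the last terms of \eqref{e:goodlambda} and \eqref{e:final} disappear. The finiteness of $\mu$ bounds the radii $r_i$ and makes the integrals over $(0,\Lambda)$ finite. Thus \eqref{G} is never used.
\end{proof}

\section{Chains of flat cubes}\label{s:chains}

In this section and the next, $\mu$ is an arbitrary signed measure and all cubes belong to $\D=\D^0$.

\subsection{Flat cubes}
Let $B_Q=B(z_Q,M\ell(Q))$, so that $P\subset Q$ implies $B_P\subset B_Q$. Choose $\cL_Q=c_Q\Hd|_{L_Q}$ such that
\[
a(Q):=\ell(Q)^{-d-1}F_{B_Q}(\mu,\cL_Q)\le2M^{d+1}\alpha_\mu(B_Q).
\]
This is possible also when $\alpha_\mu(B_Q)=0$. In that case either $\mu$ vanishes on $B_Q$, or the planes of a minimizing sequence eventually meet a fixed compact subset of $B_Q$, and then a subsequence converges. For Lipschitz $u$ vanishing outside $B_Q$,
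\begin{equation}\label{e:test}
\Big|\int u\,d\mu-c_Q\int_{L_Q}u\,d\Hd\Big|\le\Lip(u)\,a(Q)\,\ell(Q)^{d+1}.
\end{equation}
By \eqref{e:mono},
\begin{equation}\label{e:suma}
\sum_{Q:\,x\in3B_Q}a(Q)^2\lesssim S\mu(x)^2 .
\end{equation}
Let $\chi_Q:\R^n\to[0,1]$ be the $\ell(Q)^{-1}$-Lipschitz function equal to $1$ on $B(z_Q,3M_0\ell(Q))$ and to $0$ outside $B(z_Q,(3M_0+1)\ell(Q))$. It vanishes outside $\frac1{100}B_Q$.

For $d$-planes $L,L_0$, let $J(L,L_0)\in[0,1]$ be the Jacobian of the orthogonal projection from $L$ to $L_0$. Quantitative forms of the next lemma appear in \cite[Section 3]{ATT20}.

\begin{lemma}\label{l:compare}
There is $\eta=\eta(n)>0$ with the following property. If $y\in L$, $c\ne0$ and $F_{B(y,\ell)}(c\Hd|_L,c'\Hd|_{L'})\le\eta|c|\ell^{d+1}$, then
\[
|c'-c|\le\tfrac1{100}|c|,\qquad\dist(y,L')\le\ell,\qquad|J(L',L_0)-J(L,L_0)|\le\tfrac1{100}\quad\text{for all }L_0.
\]
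\end{lemma}

\begin{proof}
Normalize so that $y=0$, $\ell=c=1$ and $L=\R^d$. Suppose that $c_j\Hd|_{L_j}\to\Hd|_L$ with respect to $F_{B(0,1)}$. Testing with $(\rho-|x|)_+$, $0<\rho\le1$, shows first that $\dist(0,L_j)\to0$ and then that $c_j\to1$. Any subsequential limit of the $L_j$ therefore agrees with $L$ in $B(0,1)$, so $L_j\to L$. The lemma follows by contradiction.
\end{proof}

We call $Q$ \emph{flat} if
\[
a(Q)<\tau|c_Q|\qquad\text{and}\qquad\dist(z_Q,L_Q)\le3\ell(Q).
\]
The \emph{sign} of a flat cube is the sign of $c_Q$. Here $\tau=\tau(n)\le2^{-d-1}\eta$ is small; its smallness is used in Lemma \ref{l:flat} and in \eqref{e:uv}. By \eqref{e:suma} we can fix $\ve_0\in(0,1)$ such that $a(Q)\le\tau t/2$ whenever $Q$ meets $\{S\mu\le\ve_0t\}$.

\begin{lemma}\label{l:flat}
There is $C_0=C_0(n)$ such that the following hold for $Q\in\D$, $\ell=\ell(Q)$, $t>0$ and $s=\pm1$.
\begin{enumerate}
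\item[(a)] Let $Q$ be flat with sign $s$. If $u\ge0$ is $\ell^{-1}$-Lipschitz, vanishes outside $B_Q$, and is at least $\frac18$ on $B(z_Q,4\ell)$, then $s\int u\,d\mu\gtrsim|c_Q|\ell^d$. In particular, $|c_Q|\ell^d\lesssim|\mu|(B_Q)$.
\item[(b)] Let $Q,Q'$ be flat, of the same size, with $|z_Q-z_{Q'}|\le M\ell/2$. Then they have the same sign, and $\dist(z_{Q'},L_Q)\le4\ell$.
\item[(c)] Let $Q$ be flat, let $|c_Q|>t$, and let $Q$ meet $\{S\mu\le\ve_0t\}$. Then $\widehat Q$ is flat, $|c_{\widehat Q}-c_Q|\le\frac1{100}|c_Q|$, and $|J(L_{\widehat Q},L_0)-J(L_Q,L_0)|\le\frac1{100}$ for all $L_0$.
\item[(d)] Let $x\in Q$, $S\mu(x)\le\ve_0t$, and $s\int(2\ell-|y-x|)_+\,d\mu(y)\ge C_0t\ell^{d+1}$. Then $Q$ is flat with sign $s$, and $|c_Q|\ge4t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a)--(c), let $y$ be the point of $L_Q$ closest to $z_Q$.

(a) Use \eqref{e:test} and the bound $u\ge\frac18$ on $L_Q\cap B(y,\ell)$. For the last claim take $u=\chi_Q$.

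(b) Suppose first that $|c_Q|\ge|c_{Q'}|$. Then $F_{B(y,\ell)}(\cL_Q,\cL_{Q'})\le2\tau|c_Q|\ell^{d+1}$, so $|c_{Q'}-c_Q|\le\frac1{100}|c_Q|$ by Lemma \ref{l:compare}. By symmetry, the signs agree and $|c_Q|\le2|c_{Q'}|$ in all cases. Lemma \ref{l:compare} therefore applies at the point of $L_{Q'}$ closest to $z_{Q'}$, which gives the distance bound.

(c) We have $F_{B(y,\ell)}(\cL_Q,\cL_{\widehat Q})\le(\tau|c_Q|+2^d\tau t)\ell^{d+1}\le\eta|c_Q|\ell^{d+1}$. Lemma \ref{l:compare} gives the two inequalities, as well as $\dist(z_{\widehat Q},L_{\widehat Q})\le\frac12\ell+4\ell\le3\ell(\widehat Q)$. Finally, $a(\widehat Q)\le\tau t/2<\tau|c_{\widehat Q}|$.

(d) By \eqref{e:test}, $sc_Q\int_{L_Q}(2\ell-|y-x|)_+\,d\Hd(y)\ge(C_0-1)t\ell^{d+1}$. Thus $L_Q$ meets $B(x,2\ell)$, and $sc_Q\ge4t$ if $C_0$ is large.
\end{proof}

\subsection{Mass of the opposite sign}
For a flat cube $Q$ with sign $s$ define
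\[
b(Q)=\max\Big\{-s\int\psi\,d\mu\ :\ 0\le\psi\le1,\ \Lip(\psi)\le\ell(Q)^{-1},\ \psi=0\text{ outside }\tfrac1{100}B_Q\Big\}\ge0.
\]
These numbers measure the screening described in the introduction. What makes them useful is that they are summable without being squared.

\begin{lemma}\label{l:b}
For every ball $B$, the sum of $b(Q)$ over the positive flat cubes with $B_Q\subset B$ is $\lesssim\mu^-(B)$. The corresponding sum over negative flat cubes is $\lesssim\mu^+(B)$.
\end{lemma}

\begin{proof}
By symmetry we treat positive cubes. Let
\[
V_k=\max\Big\{-\int_B\psi\,d\mu\ :\ \psi:\R^n\to[0,1],\ \Lip(\psi)\le2^{k+1}/M\Big\}.
\]
By the Arzel\`a--Ascoli theorem there is a maximizer $\psi_k$. Clearly $0\le V_k\le V_{k+1}\le\mu^-(B)$.

Let $Q\in\D_k$ be a positive flat cube with $B_Q\subset B$. Then $\psi_k(z_Q)\le\frac14$. Otherwise, consider the competitor $\widetilde\psi(y)=\min(\psi_k(y),2^{k+1}|y-z_Q|/M)$. The function $u=\psi_k-\widetilde\psi$ satisfies the hypotheses of Lemma \ref{l:flat}(a), so $\int u\,d\mu>0$, contradicting maximality. Consequently $\psi_k\le\frac12$ on $\frac1{100}B_Q$.

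For each such $Q\in\D_k$ let $\psi_Q$ attain $b(Q)$, and let $C_1$ bound the overlap of the balls $B_Q$, $Q\in\D_k$. The function $\psi_k+(2C_1)^{-1}\sum_Q\psi_Q$ takes values in $[0,1]$ and is $2^{k+1}$-Lipschitz, so it competes for $V_{k+m}$. Thus the cubes of generation $k$ contribute at most $2C_1(V_{k+m}-V_k)$. The sum over $k$ is at most $2C_1m\,\mu^-(B)$.
\end{proof}

\subsection{Chains}
Let $t>0$ and $R\subsetneq T$. The family $\{Q:R\subset Q\subset T\}$ is a \emph{$t$-chain}, with \emph{top} $T$ and \emph{end} $R$, if its cubes are flat and of one sign, and
\begin{enumerate}
\item[(i)] $t/2\le|c_T|\le t$, while $t<|c_Q|\le5t$ for the other cubes of the family;
\item[(ii)] $J(L_Q,L_T)\ge\frac15$ for all cubes of the family;
\item[(iii)] $|c_R|\ge4t\,J(L_R,L_T)$.
\end{enumerate}
By (i), any cube of a $t$-chain determines the top. Hence $t$-chains with different tops have no cube in common.

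\begin{lemma}\label{l:chain}
Let $P\subset Q_0$. Suppose that $P$ is flat with sign $s$, that $|c_P|\ge4t$, and that $P$ meets $\{S\mu\le\ve_0t\}$. Then one of the following holds.
\begin{enumerate}
\item[(1)] Every $Q$ with $P\subset Q\subset Q_0$ is flat with sign $s$, and $|c_Q|>t$.
\item[(2)] There is a $t$-chain with $P\subset R\subsetneq T\subset Q_0$, and every $Q$ with $P\subset Q\subset T$ is flat with sign $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $P$, apply Lemma \ref{l:flat}(c) for as long as $|c_Q|>t$. If (1) fails, we reach a first cube $T\subset Q_0$ with $|c_T|\le t$. It is flat with sign $s$, and $|c_T|\ge t/2$.

Let $R$ be the largest cube between $P$ and $T$ that satisfies (iii). It exists because $P$ satisfies (iii), and $R\ne T$. For $R\subsetneq Q\subsetneq T$ we have $t<|c_Q|<4tJ(L_Q,L_T)$, so $|c_Q|<4t$ and $J(L_Q,L_T)>\frac14$. The last two bounds hold for $Q=T$ too. Comparing $R$ with $\widehat R$ by Lemma \ref{l:flat}(c) gives (i) and (ii) for $R$.
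\end{proof}

Call two cubes $R,R'$ \emph{separated} if $|z_R-z_{R'}|>2M_0\max(\ell(R),\ell(R'))$.

\begin{prop}\label{p:pack}
Let $B$ be a ball and $\ve,t>0$. Let $\cR$ be a family of ends of $t$-chains whose tops satisfy $B_T\subset B$, and let $\mathcal C$ be the union of these chains. Suppose that each $R\in\cR$ meets $\{S\mu\le\ve t\}$, and that distinct cubes of $\cR$ with the same top are separated. Then
\[
t\sum_{R\in\cR}\ell(R)^d\lesssim\ve^2|\mu|(B)+\sum_{Q\in\mathcal C}b(Q).
\]
\end{prop}

It follows from an estimate for a single top.

\begin{lemma}\label{l:tree}
Let $\cR$ be a finite family of pairwise separated ends of $t$-chains with a common top $T$, and let $\Tree$ be the union of the chains. Then
\[
t\sum_{R\in\cR}\ell(R)^d\lesssim\sum_{Q\in\Tree}\big(t^{-1}a(Q)^2\ell(Q)^d+b(Q)\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:pack}]
We may assume that $\cR$ is finite. Sum Lemma \ref{l:tree} over the tops. By Lemma \ref{l:flat}(a),
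\[
\sum_{Q\in\mathcal C}t^{-1}a(Q)^2\ell(Q)^d\lesssim t^{-2}\int_B\ \sum_{Q\in\mathcal C:\,y\in B_Q}a(Q)^2\,d|\mu|(y).
\]
Given $y$, take a smallest cube in the inner sum, and a point $x$ in it with $S\mu(x)\le\ve t$. Then $x\in3B_Q$ for all cubes in that sum, so the sum is $\lesssim\ve^2t^2$ by \eqref{e:suma}.
\end{proof}

\subsection{Proof of Lemma \ref{l:tree}}
Replacing $\mu$ by $-\mu$, we may assume that the chains are positive. Let $\pi$ be the orthogonal projection onto $L_T$, which we identify with $\R^d$. We will show that the density of $\mu$ near $\Tree$, projected by $\pi$, behaves like a supermartingale up to the errors $b(Q)$.

\emph{Step 1: the tree lies along a graph.}
Let $Q\in\Tree$ and $\ell=\ell(Q)$. The singular values of $\pi|_{L_Q}$ are at most $1$ and their product is at least $\frac15$. So $|y-y'|\le5|\pi y-\pi y'|$ on $L_Q$. Since $7+5(4\sqrt d+7)\le M_0$, it follows that
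\begin{equation}\label{e:slope}
\dist(y,L_Q)\le4\ell,\quad|\pi y-\pi z_Q|\le4\sqrt d\,\ell\quad\Longrightarrow\quad|y-z_Q|\le M_0\ell.
\end{equation}
We claim that for $Q,Q'\in\Tree$ of the same size $\ell$,
\begin{equation}\label{e:graph}
|\pi z_{Q'}-\pi z_Q|\le4\sqrt d\,\ell\quad\Longrightarrow\quad|z_{Q'}-z_Q|\le M_0\ell.
\end{equation}
This is trivial at the top, and we argue by induction. If $Q,Q'$ satisfy the hypothesis, so do their parents, whence $|z_{Q'}-z_Q|\le(2M_0+1)\ell$. Now Lemma \ref{l:flat}(b) and \eqref{e:slope} give the conclusion.

Let $T\in\D_{k_0}$. For $k\ge k_0$ and $R\in\cR$ put $I_k(R)=\pi z_R+(-2^{-k},2^{-k})^d$, and
\[
Y_k=\bigcup_{R\in\cR:\,\ell(R)<2^{-k}}I_k(R),\qquad Z_k=\bigcup_{R\in\cR:\,\ell(R)=2^{-k}}I_k(R).
\]
For $w\in Y_k\cup Z_k$, take the first $R$, in some fixed ordering of $\cR$, with $\ell(R)\le2^{-k}$ and $w\in I_k(R)$. Let $Q_k(w)\in\Tree\cap\D_k$ be the cube containing it. Then
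\begin{equation}\label{e:wQ}
|w-\pi z_{Q_k(w)}|\le2\sqrt d\,2^{-k}.
\end{equation}
If $R,R'\in\cR$ are distinct and $\ell(R')\le\ell(R)=2^{-k}$, then $I_k(R)\cap I_k(R')=\varnothing$. Otherwise \eqref{e:graph}, applied to $R$ and the cube of $\D_k$ containing $R'$, would give $|z_R-z_{R'}|\le(M_0+1)2^{-k}$, contrary to separation. Therefore $Y_k\cap Z_k=\varnothing$, the union defining $Z_k$ is disjoint, and $Q_k(w)\in\cR$ for $w\in Z_k$.

\emph{Step 2: passing to the next scale.}
Let $\phi_k(w)=2^{kd}\prod_{i=1}^d(1-2^k|w_i|)_+$. These functions have integral $1$ and satisfy the usual refinement relation for hat functions,
\begin{equation}\label{e:refine}
\phi_k=\sum_{e\in\{-1,0,1\}^d}p_e\,\phi_{k+1}(\cdot-2^{-k-1}e),\qquad p_e=2^{-d-\sum_i|e_i|},\qquad\sum_ep_e=1.
\end{equation}
For $w\in Y_k\cup Z_k$ write $Q=Q_k(w)$, $\ell=2^{-k}$, $w_e=w+2^{-k-1}e$, and define
\[
u_k(w)=\int\phi_k(\pi y-w)\chi_Q(y)\,d\mu(y),\qquad v_e=\int\phi_{k+1}(\pi y-w_e)\chi_Q(y)\,d\mu(y).
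\]
By \eqref{e:refine}, $u_k(w)=\sum_ep_ev_e$. By \eqref{e:wQ} and \eqref{e:slope}, $\chi_Q(y)=1$ whenever $y\in L_Q$ and $\phi_k(\pi y-w)\ne0$. So if $\mu$ is replaced by $\cL_Q$, each of these integrals becomes exactly $\gamma_Q:=c_Q/J(L_Q,L_T)$. Since $a(Q)\le5\tau t$ and $\tau$ is small, \eqref{e:test} gives
\begin{equation}\label{e:uv}
|u_k(w)-\gamma_Q|+|v_e-\gamma_Q|\le Ca(Q)\le t.
\end{equation}

Suppose that $w_e\in Y_{k+1}\cup Z_{k+1}$, and let $Q'=Q_{k+1}(w_e)$. By \eqref{e:wQ},
\[
|\pi z_{\widehat{Q'}}-\pi z_Q|\le\big(\tfrac14+\sqrt d+\tfrac12\sqrt d+2\sqrt d\big)\ell\le4\sqrt d\,\ell.
\]
Hence $|z_{Q'}-z_Q|\le(M_0+1)\ell$ by \eqref{e:graph}, and so $\chi_{Q'}\le\chi_Q$. The function
\[
\ell^d\,\phi_{k+1}(\pi y-w_e)\big(\chi_Q(y)-\chi_{Q'}(y)\big)
\]
is thus nonnegative, and a fixed multiple of it is admissible in the definition of $b(Q)$. We conclude that
\begin{equation}\label{e:oneside}
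u_{k+1}(w_e)\le v_e+C\ell^{-d}b(Q).
\end{equation}

\emph{Step 3: summation.}
Take a smooth nondecreasing $\Psi$ with $\Psi=0$ on $(-\infty,2t]$, $\Psi=t$ on $[3t,\infty)$, $\Psi'\lesssim1$ and $|\Psi''|\lesssim1/t$. Put $U_k=\Psi(u_k)$ on $Y_k\cup Z_k$, and $U_k=0$ elsewhere. By (i), (iii) and \eqref{e:uv}, we have $U_{k_0}=0$, and $U_k=t$ on $Z_k$.

Expand $\Psi$ around $u_k(w)=\sum_ep_ev_e$. The linear terms cancel, so \eqref{e:oneside} and \eqref{e:uv} give, for $w\in Y_k$,
\[
\sum_ep_eU_{k+1}(w_e)\le\sum_ep_e\Psi(v_e)+C\ell^{-d}b(Q)\le U_k(w)+C\big(t^{-1}a(Q)^2+\ell^{-d}b(Q)\big).
\]
Integrate over $Y_k$. For each $e$ we have $Y_{k+1}\cup Z_{k+1}\subset Y_k+2^{-k-1}e$, so the left side becomes $\int U_{k+1}$. Also $\int_{Y_k}U_k=\int U_k-t|Z_k|$. Using \eqref{e:wQ} for the error term, we get
\[
t|Z_k|\le\int U_k-\int U_{k+1}+C\sum_{Q\in\Tree\cap\D_k}\big(t^{-1}a(Q)^2\ell(Q)^d+b(Q)\big).
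\]
Summing over $k\ge k_0$ finishes the proof, since $|Z_k|=2^d\sum_{R\in\cR\cap\D_k}\ell(R)^d$. \qed

\section{Proofs of the two local estimates}\label{s:lemmas}

In both proofs $B=B(x_0,r)$, and $k_0$ is now defined by $r\le2^{-k_0}<2r$. The cubes of $\D_{k_0}$ that meet $2B$ will be called \emph{initial}. They satisfy $B_Q\subset3MB$.

\subsection{Proof of Lemma \ref{l:sign}}
By Lemma \ref{l:flat}(b), all flat initial cubes have the same sign. Replacing $\mu$ by $-\mu$, we assume that none is negative, and we estimate $\mu^-(B)$. To do so we build a function that separates the two signs, by modifications at the ends of chains. There will be $N$ ways of doing this, and they use disjoint families of cubes.

\emph{Step 1: choice of points.}
Let $t_j=16^jt$. If $S\mu(x)<\infty$, let $j(x)$ be the least $j\ge1$ such that
\begin{equation}\label{e:jx}
S\mu(x)\le\ve_0t_j/j.
\end{equation}
Then \eqref{e:jx} holds for all $j\ge j(x)$. If $j=j(x)>1$, minimality gives $S\mu(x)>\ve_0t_{j-1}/(j-1)$, so that $j\lesssim\log(e+S\mu(x)/t)$ and $t_j\lesssim jS\mu(x)$. In all cases $t_{j(x)}\lesssim\Phi_t(S\mu(x))$.

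Let $H^\pm$ be the set of $x\in2B$ such that $S\mu(x)<\infty$,
\[
\theta^*_\mu(x)>2^{d+1}C_0\,t_{j(x)+N},\qquad\text{and}\qquad\lim_{\rho\to0}\frac{\mu(B(x,\rho))}{|\mu|(B(x,\rho))}=\pm1 .
\]
We refer to this limit as the sign of $x$. With $H=H^+\cup H^-$, it suffices to prove
\begin{equation}\label{e:goal}
\mu^-(B)\le|\mu|(2B\setminus H)+\frac CN|\mu|(3MB).
\end{equation}
Note that $\int(2\ell-|y-x|)_+\,d\mu(y)=\int_0^{2\ell}\mu(B(x,\rho))\,d\rho$. So by Lemma \ref{l:flat}(d), each $x\in H$ lies in arbitrarily small flat cubes $P$ that have the sign of $x$ and satisfy $|c_P|\ge4t_{j(x)+N}$.

Take compact sets $X^\pm\subset H^\pm$, and $0<\rho_0<r$ with $\rho_0\le\dist(X^+,X^-)$. For $x\in X=X^+\cup X^-$, let $P_x$ be the largest cube as above with $M\ell(P_x)<\rho_0$. After removing from $X$ a set of small measure, we may assume that $\inf_{x\in X}\ell(P_x)>0$. These choices can be made so that $|\mu|(H\setminus X)$ is as small as we like.

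\emph{Step 2: the separating function.}
Fix a residue $i$ modulo $N$. For $x\in X$ choose $j\equiv i$ with $j(x)\le j<j(x)+N$. Apply Lemma \ref{l:chain} at level $t_j$ to $P_x$ and the initial cube containing it. If alternative (1) holds, then $x\in X^+$. Otherwise we obtain a $t_j$-chain, whose end we call $R_x$.

There are finitely many distinct cubes $R_x$. List them as $R_1,\dots,R_q$ in order of nonincreasing size. The intervals $[t_j/2,5t_j]$ are pairwise disjoint, so each $R_l$ determines its level $t_j$ and its top.

Say that the \emph{correct value} is $0$ for positive points and cubes, and $1$ for negative ones. Put $g_0=0$. If $g_{l-1}$ already equals the correct value of $R_l$ everywhere on $R_l$, put $g_l=g_{l-1}$. Otherwise call $R_l$ \emph{active} and put
\[
g_l=\begin{cases}\max(g_{l-1},\chi_{R_l})&\text{if $R_l$ is negative},\\ \min(g_{l-1},1-\chi_{R_l})&\text{if $R_l$ is positive}.\end{cases}
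\]
Each $g_l$ is $\ell(R_l)^{-1}$-Lipschitz with values in $[0,1]$. A correct value at $y$ can be spoiled only by a cube $R_l$ of the opposite sign with $\chi_{R_l}(y)\neq0$. By Lemma \ref{l:flat}(b),
\begin{equation}\label{e:obs}
\text{if $\chi_{R_l}(y)\ne0$, $y\in Q$, $\ell(Q)=\ell(R_l)$ and $Q$ is flat, then $Q$ has the sign of $R_l$.}
\end{equation}

We claim that $g=g_q$ has the correct value at every $x\in X$. The value at $x$ is correct from the start in alternative (1), and right after the step of $R_x$ in alternative (2). Suppose that a later cube $R_{x'}$ spoils it. Then $x$ and $x'$ have opposite signs, so $\rho_0\le|x-x'|\le M\ell(R_{x'})$, and hence $\ell(R_{x'})>\ell(P_x)$. Thus the cube of size $\ell(R_{x'})$ containing $x$ contains $P_x$. It lies in the initial cube in alternative (1), and in $R_x$ in alternative (2). So it is flat with the sign of $x$, which contradicts \eqref{e:obs}.

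We also claim that active cubes $R_l,R_{l'}$, $l<l'$, with the same level and top are separated. If not, then $\chi_{R_l}=1$ on $R_{l'}$, so $g_l$ has the correct value of $R_{l'}$ on all of $R_{l'}$. Since $R_{l'}$ is active, some $R_{l''}$ with $l<l''<l'$ spoils this value at a point $y\in R_{l'}$. But $\ell(R_{l'})\le\ell(R_{l''})\le\ell(R_l)$, so the cube of size $\ell(R_{l''})$ containing $y$ belongs to the chain of $R_{l'}$. Again this contradicts \eqref{e:obs}.

\emph{Step 3: the estimate.}
Let $\zeta$ be $r^{-1}$-Lipschitz with $\one_B\le\zeta\le\one_{2B}$. The function $\zeta(g_l-g_{l-1})$ is bounded by $1$, is $C\ell(R_l)^{-1}$-Lipschitz, and vanishes outside $B_{R_l}$. By the first claim and \eqref{e:test},
\[
\mu^-(B\cap X^-)-\mu^+(2B\setminus X^+)\le-\int\zeta g\,d\mu\le C\sum_{R_l\text{ active}}|c_{R_l}|\,\ell(R_l)^d .
\]
Let $\mathcal F_j$ be the family of flat cubes with $B_Q\subset3MB$ and $t_j/2\le|c_Q|\le5t_j$. By the second claim and \eqref{e:jx}, Proposition \ref{p:pack} applies to the active cubes of level $t_j$, with $\ve=\ve_0/j$. Therefore
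\[
\mu^-(B\cap X^-)-\mu^+(2B\setminus X^+)\le C\sum_{j\ge1,\ j\equiv i}\Big(j^{-2}|\mu|(3MB)+\sum_{Q\in\mathcal F_j}b(Q)\Big).
\]
The left side does not depend on $i$, and the families $\mathcal F_j$ are disjoint. Averaging over the $N$ residues and using Lemma \ref{l:b}, we bound the left side by $CN^{-1}|\mu|(3MB)$. Since $\mu^+(H^-)=\mu^-(H^+)=0$, letting $|\mu|(H\setminus X)\to0$ gives \eqref{e:goal}. \qed

\subsection{Proof of Lemma \ref{l:local}}
Replacing $\mu$ by $-\mu$, we may assume that $\mm(3MB)=\mu^-(3MB)$. We have $|\mu|(3MB)\lesssim\lambda r^d$. By Lemma \ref{l:flat}(a) there is $C_2=C_2(n)\ge1$ such that all flat initial cubes satisfy $|c_Q|\le t:=C_2\lambda$. Put $K=4^d(C_0C_2+4)$.

Let $x\in B$ satisfy $\cM\mu(x)>K\lambda$ and $S\mu(x)\le\ve\lambda$. Let $P_x$ be the largest cube containing $x$ such that
\[
|\mu|\big(B(x,\ell(P_x))\big)>2^{-d}K\lambda\,\ell(P_x)^d.
\]
It exists and has $\ell(P_x)<r$, because $|\mu|(B(x,\rho))\le2^d\lambda\rho^d$ for $\rho\ge r$. By maximality,
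\begin{equation}\label{e:mass}
|\mu|(5B_Q)\le|\mu|\big(B(x,8M\ell(Q))\big)\lesssim\lambda\,\ell(Q)^d\qquad\text{for all }Q\supset P_x.
\end{equation}

Consider first the points with $\mu^-(B_{P_x})>\lambda\ell(P_x)^d$. By \eqref{e:mass} and the $5r$-covering lemma applied to the balls $B_{P_x}\subset3MB$, they form a set of $|\mu|$-measure $\lesssim\mu^-(3MB)$.

For any other point, with $\ell=\ell(P_x)$, the identity $\mu=|\mu|-2\mu^-$ gives
\[
\int(2\ell-|y-x|)_+\,d\mu(y)\ge(2^{-d}K-4)\lambda\ell^{d+1}\ge C_0t\ell^{d+1}.
\]
By Lemma \ref{l:flat}(d), $P_x$ is flat and $c_{P_x}\ge4t$. Apply Lemma \ref{l:chain} to $P_x$ and the initial cube containing it. The choice of $t$ excludes alternative (1), so $P_x$ is contained in the end of a positive $t$-chain.

For each top, go through these ends in order of nonincreasing size, and keep an end if it is separated from those already kept. Every end is then contained in $B_R$ for some kept $R$. By \eqref{e:mass}, Proposition \ref{p:pack} and Lemma \ref{l:b}, the points under consideration have $|\mu|$-measure at most
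\[
\sum_{R\text{ kept}}|\mu|(B_R)\lesssim t\sum_{R\text{ kept}}\ell(R)^d\lesssim\ve^2|\mu|(3MB)+\mu^-(3MB).
\]
This proves Lemma \ref{l:local}, and with it Theorem \ref{t:lower}. \qed

\section{The density condition and the optimal constant}\label{s:sharp}

\begin{prop}\label{p:D}
If \eqref{e:main} holds for some $1<p<\infty$, then $\sigma$ satisfies \eqref{D}.
\end{prop}

\begin{proof}
By Proposition \ref{p:upper}, $\sigma$ satisfies \eqref{G} and \eqref{C}. Suppose that $\sigma(\{\theta^*_\sigma<\kappa\})>0$. By \eqref{C}, $\int_0^1\alpha_\sigma(y,r)^2\frac{dr}r<\infty$ for $\sigma$-a.e.\ $y$. So there are $r_0>0$ and a set $X$ of positive measure, with $\diam X\le r_0$, such that for $y\in X$
\[
\sigma(B(y,r))\le\kappa r^d\quad(0<r\le r_0),\qquad\int_0^{r_0}\alpha_\sigma(y,r)^2\,\frac{dr}r\le\kappa^2.
\]
By \eqref{G}, we may shrink $X$ to make $\sigma(X)$ arbitrarily small and still positive. Take $f=\one_X$.

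Only cubes with $P^*\cap X\ne\varnothing$ contribute to \eqref{e:discr}. Consider those that also satisfy $\ell(P^*)\le r_0/4$. For them $\sigma(P^*)\lesssim\kappa\,\ell(P^*)^d$. Moreover, any finite nested family of them has $\sum\alpha_P^2\lesssim\kappa^2$, by \eqref{e:mono} applied at a point of $X$ in the smallest $P^*$. By Lemma \ref{l:point}, the radii $r\le c(n)r_0$ therefore contribute at most $C\kappa\|f\|_p$ to $\|S(f\sigma)\|_p$.

For larger radii, $\alpha_{f\sigma}(x,r)$ is at most $r^{-d}\sigma(X)$, and it vanishes if $r<\dist(x,X)$. These radii contribute $\lesssim\sigma(X)(r_0+\dist(x,X))^{-d}$ to $S(f\sigma)(x)$. By \eqref{G} and \eqref{e:main},
\[
\sigma(X)^{1/p}\lesssim_\sigma\|S(f\sigma)\|_p\le C\kappa\,\sigma(X)^{1/p}+C(n,p,A,r_0)\,\sigma(X).
\]
Letting $\sigma(X)\to0$, we get $\kappa\gtrsim_\sigma1$.
\end{proof}

The proof of the Main Theorem is now complete. It remains to see that \eqref{e:lower} cannot be improved.

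\begin{prop}\label{p:example}
Let $1<p<\infty$ and let $A\ge2^d$ be an integer. There are a bounded set $E$ and a bounded function $f\neq0$ such that $\sigma=\Hd|_E$ satisfies $\sigma(B)\lesssim Ar_B^d$ for all balls, $\theta_\sigma^*\sim1$ $\sigma$-a.e., and
\[
\|f\|_p\gtrsim A^{1-1/p}\|S(f\sigma)\|_p.
\]
\end{prop}

\begin{proof}
Let $N=A^2$. For $1\le k\le N$, let the $k$-th \emph{layer} be the union of the $d$-dimensional cubes parallel to $[0,1]^d$ with side $A^{-1/d}2^{-k}$ and centers $2^{-k}(j,1,0,\dots,0)$, $j\in\Z^d$. Let $E_0$ be the union of $\R^d$ and the $N$ layers.

In a ball of radius $r$, each layer with $2^{-k}\le r$ has measure $\lesssim r^d/A$, and at most two other layers are present. Thus $\Hd(E_0\cap B)\lesssim Ar_B^d$.

Let $\nu_k$ be $A^{-1}\Hd$ restricted to the $k$-th layer, and put $\mu_0=\Hd|_{\R^d}-\sum_k\nu_k$. Each cube of the $k$-th layer has $\nu_k$-mass $2^{-kd}/N$. So $\nu_k$ is obtained from $N^{-1}\Hd|_{\R^d}$ by moving mass a distance $\lesssim2^{-k}$, and
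\begin{equation}\label{e:move}
F_B(\nu_k,N^{-1}\Hd|_{\R^d})\lesssim2^{-k}r_B^d/N\qquad\text{if }2^{-k}\le3r_B.
\end{equation}

Let $x\in E_0$ and $h=\dist(x,\R^d)$. If $r\ge h/2$, then $B(x,r)$ meets only layers with $2^{-k}\le3r$. By \eqref{e:move}, $\alpha_{\mu_0}(x,r)\lesssim N^{-1}\min(1,1/r)$, and it vanishes if $3r<2^{-N}$. These radii contribute $\lesssim1/N=A^{-2}$ to $S\mu_0(x)^2$.

If $r<h/2$, then $B(x,r)\cap E_0$ lies in the single cube $D$ that contains $x$. In this case $\alpha_{\mu_0}(x,r)\lesssim A^{-1}\min(1,(\diam D/r)^d)$, and it vanishes if $r<\dist(x,\partial D)$, where $\partial D$ is the relative boundary. These radii contribute $\lesssim A^{-2}\log(e\diam D/\dist(x,\partial D))$. Every power of this logarithm has bounded mean on $D$. Hence, with $\varrho=A^4$ and $E=E_0\cap B(0,\varrho)$,
\[
\int_E(S\mu_0)^p\,d\Hd\lesssim A^{-p}\cdot A\varrho^d.
\]

Finally, let $g(y)=(1-|y|/\varrho)_+$ and define $f$ by $f\sigma=g\mu_0$. For $r\le\sqrt\varrho$, freezing $g$ at $x$ gives $\alpha_{f\sigma}(x,r)\le\alpha_{\mu_0}(x,r)+CAr/\varrho$. For $r>\sqrt\varrho$ and $\varphi\in\Lip_1(B(x,r))$, summing \eqref{e:move} over all $k$ gives
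\[
\Big|\int\varphi g\,d\mu_0\Big|\lesssim(1+r/\varrho)\min(r,\varrho)^d\lesssim r^d,
\]
so $\alpha_{f\sigma}(x,r)\lesssim1/r$. Altogether $S(f\sigma)\le S\mu_0+C/A$. Therefore $\|S(f\sigma)\|_p^p\lesssim A^{1-p}\varrho^d$, whereas $\|f\|_p^p\ge\int_{\R^d}g^p\,d\Hd\gtrsim\varrho^d$.
\end{proof}

\begin{thebibliography}{ATT20}

\bibitem[AD23]{AD23}
J.~Azzam and D.~D\k{a}browski.
An $\alpha$-number characterization of $L^p$ spaces on uniformly rectifiable sets.
\emph{Publ. Mat.}, 67:819--850, 2023. We refer to the version arXiv:2009.10111.

\bibitem[ATT20]{ATT20}
J.~Azzam, X.~Tolsa, and T.~Toro.
Characterization of rectifiable measures in terms of $\alpha$-numbers.
\emph{Trans. Amer. Math. Soc.}, 373, 2020. arXiv:1808.07661.

\bibitem[Bur73]{Bur73}
D.~L. Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem[DS91]{DS91}
G.~David and S.~Semmes.
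Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens.
\emph{Ast\'erisque}, 193, 1991.

\bibitem[JNT18]{JNT18}
B.~Jaye, F.~Nazarov, and X.~Tolsa.
The measures with an associated square function operator bounded in $L^2$.
\emph{Adv. Math.}, 339, 2018. arXiv:1612.04754.

\bibitem[L\'eg99]{Leg99}
J.~C. L\'eger.
Menger curvature and rectifiability.
\emph{Ann. of Math. (2)}, 149:831--869, 1999.

\bibitem[MM14]{MM14}
H.~Martikainen and M.~Mourgoglou.
Square functions with general measures.
\emph{Proc. Amer. Math. Soc.}, 142, 2014. arXiv:1212.3684.

\bibitem[Mat95]{Mat95}
P.~Mattila.
\emph{Geometry of sets and measures in Euclidean spaces}.
Cambridge Univ. Press, 1995.

\bibitem[Ste70]{Ste70}
E.~M. Stein.
\emph{Topics in harmonic analysis related to the Littlewood--Paley theory}.
Ann. of Math. Stud. 63, Princeton Univ. Press, 1970.

\bibitem[Tol09]{Tol09}
X.~Tolsa.
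Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality.
\emph{Proc. Lond. Math. Soc. (3)}, 98:393--426, 2009.

\bibitem[Tol17]{Tol17}
X.~Tolsa.
Rectifiable measures, square functions involving densities, and the Cauchy transform.
\emph{Mem. Amer. Math. Soc.}, 245(1158), 2017.

\end{thebibliography}
\end{document}
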